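\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title[Age-Structured Diffusive Populations]{Generator and Asynchronous Exponential Growth for Age-Structured Diffusive Populations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walker determined the generator of the $L_1$-semigroup for age-structured populations with diffusion and deduced asynchronous exponential growth. We give short proofs of both results, with weaker assumptions on the birth rate. The generator is read off from the stationary solutions of an inhomogeneous problem. The growth theorem follows from the Fredholm alternative, a conserved functional, and a sign argument for periodic solutions of the renewal equation. No resolvent formula and no spectral theory of positive semigroups is needed.
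\end{abstract}

\maketitle

\section{Introduction and Main Results}

The density $u=u(t,a)$ of a population whose members age, move in space, die, and reproduce is commonly modeled by
\begin{subequations}\label{P}
\begin{align}
\partial_t u+\partial_a u&=A(a)u\,, && t>0\,,\quad a\in(0,a_m)\,,\\
u(t,0)&=\int_0^{a_m}b(a)\,u(t,a)\,\rd a\,, && t>0\,,\\
u(0,a)&=\phi(a)\,, && a\in(0,a_m)\,.
\end{align}
\end{subequations}
The maximal age $a_m$ may be infinite, and $u(t,a)$ lies in a Banach lattice $E_0$ of spatial distributions. A typical choice is $E_0=L_q(\Omega)$ and
$A(a)w=\mathrm{div}(d(a,\cdot)\nabla w)-m(a,\cdot)w$ with Neumann boundary conditions.

Problem~\eqref{P} gives rise to a semigroup on $L_1((0,a_m),E_0)$, see \cite{Webb08}. Its asynchronous exponential growth was obtained by perturbation methods by Thieme~\cite{Thieme} and by Rhandi and Schnaubelt~\cite{RS}. Related operator renewal equations are treated by Laplace inversion in \cite{Heijmans,FDG}. Building on his $L_p$-theory \cite{W13}, Walker characterized the generator in $L_1$ \cite[Theorem~1.4]{W} and derived asynchronous exponential growth with an explicit limit \cite[Theorem~1.5]{W}. Our purpose is to prove these two theorems more simply.

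The proof in \cite{W} has five main steps. Compactness of the semigroup is verified with Kolmogorov's criterion and estimates in interpolation spaces. The generator is found by computing its resolvent. Dominance of the leading eigenvalue comes from the cyclicity theorem for the boundary spectrum of positive semigroups. Generalized eigenvectors are then excluded, and the limit is finally computed as a residue.

We replace the first step by the observation that convolution with a kernel of compact operators is compact, and the second by an identity for stationary solutions. The third becomes the elementary Lemma~\ref{sign}. The last two steps are not needed, because we write down the limit at the outset and subtract it from the semigroup. Positivity enters through Lemma~\ref{sign} and through the Krein--Rutman theorem on $E_0$, which is already required to formulate the result. We use no result on age-structured equations.

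Several of the ideas are classical. Splitting the semigroup into a small and a compact part, and then locating eigenvalues, is Webb's strategy \cite{Webb84,Webb87}; the abstract argument is the usual one for quasi-compact semigroups \cite[Section~V.3]{EN}. The conserved functional is Fisher's reproductive value, cf.~\cite{MMP}. Describing generators of evolution semigroups by mild solutions is familiar from \cite{MRS}, and the boundary correction in Section~\ref{Sec3} uses Greiner's Dirichlet operator \cite{Greiner}. Lemma~\ref{sign} adapts a standard device of Perron--Frobenius theory: a strictly positive invariant functional turns an inequality into an equality \cite[Chapter~V]{Schaefer}.

\subsection*{Assumptions and Notations}

Let $J:=[0,a_m]$ if $a_m<\infty$ and $J:=[0,\infty)$ otherwise. Let $E_0\ne\{0\}$ be a real Banach lattice and let the Banach space $E_1$ be densely and compactly embedded in $E_0$. For $\alpha\in(0,1)$, $E_\alpha$ is obtained from an admissible interpolation functor, so $E_1$ is dense in $E_\alpha$. We put $\E_\alpha:=L_1(J,E_\alpha)$ and write $\mk(E_0)$ for the compact operators on $E_0$. Spectral notions refer to complexifications, and $r(\cdot)$ is the spectral radius.

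We assume that $A\in C^\rho(J,\ml(E_1,E_0))$ for some $\rho>0$ and that each $A(a)$ generates an analytic semigroup on $E_0$ with domain $E_1$. By \cite[II.Corollary~4.4.2]{LQPP}, $A$ has a parabolic evolution operator $\Pi$. It is strongly continuous on $E_0$ for $\sigma\le a$, is continuous with values in $\ml(E_0,E_1)$ for $\sigma<a$, and satisfies $\Pi(a,a)=1$ and $\Pi(a,s)\Pi(s,\sigma)=\Pi(a,\sigma)$. As in \cite{W}, we require for $\alpha\in[0,1]$ that
\begin{equation}\label{EO}
\begin{gathered}
\|\Pi(a,\sigma)\|_{\ml(E_\alpha)}+(a-\sigma)^\alpha\|\Pi(a,\sigma)\|_{\ml(E_0,E_\alpha)}\le M_\alpha e^{\varpi(a-\sigma)}\,,\\
\text{where $\varpi\in\R$, and $\varpi<0$ if $a_m=\infty$}\,.
\end{gathered}
\end{equation}
Put $I:=\R$ if $a_m<\infty$ and $I:=(\varpi,\infty)$ otherwise. For $\re\lambda\in I$, $x\in E_0$, and $\phi\in\E_0$ let
$$
(W_\lambda x)(a):=e^{-\lambda a}\Pi(a,0)x\,,\qquad (V\phi)(a):=\int_0^a\Pi(a,\sigma)\phi(\sigma)\,\rd\sigma\,.
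$$
By \eqref{EO} and Fubini's theorem we have, for $\alpha\in[0,1)$ and $\lambda\in I$,
\begin{equation}\label{WV}
\begin{gathered}
\|W_\lambda\|_{\ml(E_0,\E_\alpha)}\le c_\alpha(\lambda)\,,\qquad \|V\|_{\ml(\E_0,\E_\alpha)}\le c_\alpha(0)\,,\\
c_\alpha(\lambda):=M_\alpha\int_0^{a_m}a^{-\alpha}e^{(\varpi-\lambda)a}\,\rd a<\infty\,,\qquad \lim_{\lambda\to\infty}c_\alpha(\lambda)=0\,.
\end{gathered}
\end{equation}
The function $W_0x+V\phi\in C(J,E_0)$ is the \emph{mild solution} to $\partial_av=A(a)v+\phi$, $v(0)=x$. Every element $v$ of
$$
Z:=C^1(J,E_0)\cap C(J,E_1)
$$
is the mild solution with data $x=v(0)$ and $\phi=\partial_av-Av$. Conversely, by \cite[II.Theorem~1.2.2]{LQPP},
\begin{equation}\label{strong}
W_0x+V\phi\in Z\quad\text{if $x\in E_1$ and $\phi\in C(J,E_1)$}\,.
\end{equation}

The birth rate is assumed to satisfy
\begin{equation}\label{A2}
b\in L_\infty(J,\ml(E_0))\,,
\end{equation}
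and $\beta$ denotes its norm. We set
$$
\mb\phi:=\int_0^{a_m}b(a)\phi(a)\,\rd a\,,\qquad k(a):=b(a)\Pi(a,0)\,,
$$
with $k(a):=0$ for $a>a_m$, and
$$
Q_\lambda:=\mb W_\lambda=\int_0^{a_m}e^{-\lambda a}k(a)\,\rd a\,,\qquad \re\lambda\in I\,.
$$
For $a>0$, the operator $\Pi(a,0)$ is compact on $E_0$ and is norm continuous in $a$. Together with \eqref{EO} this gives
\begin{equation}\label{kcomp}
k\in L_1\big(\R^+,\mk(E_0)\big)\,,\qquad Q_\lambda\in\mk(E_0)\,.
\end{equation}

A vector $z\ge0$ in $E_0$ is \emph{quasi-interior} if $\langle z',z\rangle>0$ for each nonzero positive $z'\in E_0'$. An operator is \emph{strongly positive} if it maps nonzero positive vectors to quasi-interior ones. For the growth theorem we assume that
\begin{equation}\label{A3}
\begin{gathered}
\text{$k(a)\ge 0$ for a.e.\ $a\in J$, and $k(a)$ is strongly positive}\\
\text{for $a$ in a set $G\subset J$ of positive measure}\,.
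\end{gathered}
\end{equation}
This is the positivity hypothesis of \cite{W}. Its first part is tacit there, where both $Q_\lambda$ and the semigroup are taken to be positive.

\subsection*{The Semigroup $(\mS(t))_{t\ge0}$}

For $\phi\in\E_0$, $f\in C([0,t],E_0)$, and $a\in J$ define
\begin{align*}
[\mS_0(t)\phi](a)&:=\begin{cases}0\,,&a<t\,,\\ \Pi(a,a-t)\phi(a-t)\,,&a\ge t\,,\end{cases}\\
[L(t)f](a)&:=\begin{cases}\Pi(a,0)f(t-a)\,,&a<t\,,\\ 0\,,&a\ge t\,.\end{cases}
\end{align*}
These describe the survivors of the initial population and of the individuals born at rate $f$, respectively. The method of characteristics leads to the solution
\begin{equation}\label{S}
\mS(t)\phi:=\mS_0(t)\phi+L(t)B_\phi
\end{equation}
of \eqref{P}, where $B_\phi$ is determined by the renewal equation
\begin{equation}\label{RE}
B_\phi=F_\phi+k*B_\phi\,,\qquad F_\phi(t):=\mb\,\mS_0(t)\phi\,,
\end{equation}
and $(k*f)(t):=\int_0^tk(a)f(t-a)\,\rd a$. This is the semigroup considered in \cite{W}. We need the following form of \cite[Theorem~1.2(a)]{W}.

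\begin{prop}\label{T1}
Suppose \eqref{EO} and \eqref{A2}. Then \eqref{S} and \eqref{RE} define a strongly continuous semigroup on $\E_0$. Moreover, $\mS(t)=R(t)+K(t)$, where $K(t)$ is compact and $\|R(t)\|_{\ml(\E_0)}\to0$ as $t\to\infty$. If $a_m<\infty$, then $R(t)=0$ for $t\ge 2a_m$.
\end{prop}

The smoothing estimates and the perturbation result in \cite[Theorem~1.2(b),(c)]{W} play no role below and are not treated here.

\subsection*{The Generator $\A$}

Let $\A$ be the generator of $(\mS(t))_{t\ge0}$, let $D(\A)$ be its domain with the graph norm, and put $\D:=\{\psi\in Z\,;\,\psi(0)=\mb\psi\}$ if $a_m<\infty$.

\begin{thm}\label{T2}
Suppose \eqref{EO} and \eqref{A2}.

{\bf (a)} Let $\psi,\phi\in\E_0$. Then $\psi\in\dom(\A)$ and $\A\psi=-\phi$ if and only if
\begin{equation}\label{gen}
\psi=W_0\mb\psi+V\phi\,,
\end{equation}
that is, if and only if $\psi\in C(J,E_0)$ is a mild solution to $\partial_a\psi=A(a)\psi+\phi$ with $\psi(0)=\int_0^{a_m}b(a)\psi(a)\,\rd a$.

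{\bf (b)} For each $\alpha\in[0,1)$, $D(\A)$ is continuously and densely embedded in $\E_\alpha$.

{\bf (c)} If $a_m<\infty$ and $b\in L_\infty(J,\ml(E_1))$, then $\D$ is a core for $\A$, and $\A\psi=-\partial_a\psi+A\psi$ for $\psi\in\D$.
\end{thm}

\subsection*{Asynchronous Exponential Growth}

The long-time behavior is governed by the operators $Q_\lambda$.

\begin{thm}\label{T3}
Suppose \eqref{EO}, \eqref{A2}, and \eqref{A3}. If $a_m=\infty$, suppose also that $r(Q_\lambda)\ge1$ for some $\lambda>\varpi$. Then there is a unique $\lambda_0\in I$ with $r(Q_{\lambda_0})=1$, and there are a quasi-interior $\zeta\in E_0$ and a strictly positive $\zeta'\in E_0'$ with $Q_{\lambda_0}\zeta=\zeta$ and $Q_{\lambda_0}'\zeta'=\zeta'$. For $\phi\in\E_0$ put
\begin{equation}\label{PP}
P_{\lambda_0}\phi:=\frac{\big\langle\zeta',\int_0^{a_m}b(a)\int_0^ae^{-\lambda_0(a-\sigma)}\Pi(a,\sigma)\phi(\sigma)\,\rd\sigma\,\rd a\big\rangle}{\big\langle\zeta',\int_0^{a_m}a\,e^{-\lambda_0a}\,b(a)\Pi(a,0)\zeta\,\rd a\big\rangle}\,W_{\lambda_0}\zeta\,.
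\end{equation}
Then, for some $\ve>0$ and $N\ge1$,
\begin{equation}\label{AEG}
\big\|e^{-\lambda_0t}\,\mS(t)-P_{\lambda_0}\big\|_{\ml(\E_0)}\le Ne^{-\ve t}\,,\qquad t\ge0\,.
\end{equation}
The number $\lambda_0$ is a dominant and algebraically simple eigenvalue of $\A$, and $P_{\lambda_0}$ is the spectral projection onto $\ker(\lambda_0-\A)$.
\end{thm}

\begin{rem}
Theorems~\ref{T2} and~\ref{T3} contain \cite[Theorems~1.4 and~1.5]{W}. There, $b$ is also required to be bounded and integrable with values in $\ml(E_\theta)$ for $\theta=0$ and some $\theta\in(0,1)$, and in the growth theorem for $\theta=1$ as well. For $a_m=\infty$, the condition imposed there is $r(Q_0)\ge1$.
\end{rem}

\subsection*{Outline}

Proposition~\ref{T1}, Theorem~\ref{T2}, and Theorem~\ref{T3} are proved in Sections~\ref{Sec2}, \ref{Sec3}, and~\ref{Sec4}, respectively. The order of $E_0$ is used only in Section~\ref{Sec4}, which does not depend on parts (b) and (c) of Theorem~\ref{T2}.

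\section{The Semigroup $(\mS(t))_{t\ge0}$: Proof of Proposition~\ref{T1}}\label{Sec2}

\subsection*{Semigroup Property}

From \eqref{EO} we have
\begin{equation}\label{bounds}
\|\mS_0(t)\|_{\ml(\E_0)}\le M_0e^{\varpi t}\,,\qquad \|L(t)f\|_{\E_0}\le M_0\int_0^te^{\varpi(t-s)}\|f(s)\|_{E_0}\,\rd s\,.
\end{equation}
The evolution property of $\Pi$ shows that $(\mS_0(t))_{t\ge0}$ is a semigroup and that
\begin{equation}\label{cocycle}
L(t+s)f=\mS_0(t)L(s)f+L(t)\big(f(s+\cdot)\big)\,.
\end{equation}
As $t\to0$, we have $\mS_0(t)\phi\to\phi$ in $\E_0$ for continuous $\phi$ of compact support by dominated convergence, and then for all $\phi\in\E_0$ by \eqref{bounds}. In particular, $F_\phi$ is continuous.

Choose $\lambda>0$ with $\int_0^\infty e^{-\lambda a}\|k(a)\|\,\rd a<1$. For each $T>0$, the map $f\mapsto k*f$ is a strict contraction of $C([0,T],E_0)$ in the norm $\max_te^{-\lambda t}\|f(t)\|_{E_0}$. Hence \eqref{RE} has a unique solution $B_\phi\in C(\R^+,E_0)$, and $\phi\mapsto B_\phi$ is linear and bounded from $\E_0$ to $C([0,T],E_0)$. Since $\mb L(t)f=(k*f)(t)$, equation \eqref{RE} says that
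\begin{equation}\label{birth}
B_\phi(t)=\mb\,\mS(t)\phi\,,\qquad t\ge0\,.
\end{equation}
By \eqref{cocycle},
$$
\mS(t+s)\phi=\mS_0(t)\mS(s)\phi+L(t)\big(B_\phi(s+\cdot)\big)\,.
$$
Applying $\mb$ shows that $B_\phi(s+\cdot)$ solves the renewal equation for the initial value $\mS(s)\phi$. It thus equals $B_{\mS(s)\phi}$, and the last display becomes $\mS(t+s)\phi=\mS(t)\mS(s)\phi$. Strong continuity follows since $L(t)B_\phi\to0$ as $t\to0$ by \eqref{bounds}.

\subsection*{Compactness}

Inserting \eqref{RE} into \eqref{S} gives $\mS(t)=R(t)+K(t)$ with
$$
R(t)\phi:=\mS_0(t)\phi+L(t)F_\phi\,,\qquad K(t)\phi:=L(t)(k*B_\phi)\,.
$$
If $a_m=\infty$, then $\|R(t)\|\le M_0(1+\beta M_0t)e^{\varpi t}\to0$ by \eqref{bounds}. If $a_m<\infty$, then $\mS_0(s)$ and $F_\phi(s)$ vanish for $s\ge a_m$, so $R(t)=0$ for $t\ge2a_m$.

It remains to see that $f\mapsto k*f$ is compact on $C([0,t],E_0)$. The norm of this operator is at most $\|k\|_{L_1}$, and step functions are dense in $L_1(\R^+,\mk(E_0))$. By \eqref{kcomp} it therefore suffices to consider a kernel $\mathbf 1_{(p,q)}K_0$ with $K_0\in\mk(E_0)$. Convolution with this kernel sends $f$ to
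$$
s\mapsto K_0\int_{(s-q)^+}^{(s-p)^+}f(\sigma)\,\rd\sigma\,.
$$
For $f$ in the unit ball, these functions are uniformly Lipschitz and take values in a fixed compact set. The Arzel\`a--Ascoli theorem completes the proof.\qed

\section{The Generator $\A$: Proof of Theorem~\ref{T2}}\label{Sec3}

\subsection*{Proof of Theorem~\ref{T2}~(a)}

Given $\psi,\phi\in\E_0$, put
$$
w(t):=\mS(t)\psi+\int_0^t\mS(s)\phi\,\rd s\,,\qquad t\ge0\,.
$$
As for any strongly continuous semigroup, $\psi\in\dom(\A)$ and $\A\psi=-\phi$ if and only if $w\equiv\psi$. The definitions of $\mS_0$, $L$, and $V$ give
$$
\int_0^t\mS_0(s)\phi\,\rd s=V\phi-\mS_0(t)V\phi\,,\qquad \int_0^tL(s)f\,\rd s=L(t)\Big(\int_0^{\,\cdot}f(s)\,\rd s\Big)\,.
$$
Indeed, at age $a$ both sides of the first identity equal $\int_{(a-t)^+}^a\Pi(a,\sigma)\phi(\sigma)\,\rd\sigma$, and both sides of the second equal $\Pi(a,0)\int_0^{(t-a)^+}f(s)\,\rd s$. Since $\mb w(t)=B_\psi(t)+\int_0^tB_\phi(s)\,\rd s$ by \eqref{birth}, we obtain
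\begin{equation}\label{w}
w(t)=V\phi+\mS_0(t)(\psi-V\phi)+L(t)(\mb w)\,.
\end{equation}

If $w\equiv\psi$, then \eqref{w} is exactly \eqref{gen} for ages $a<t$, and $t$ is arbitrary.

Conversely, assume \eqref{gen} and put $x:=\mb\psi$. Viewing $x$ also as a constant function, we have $\mS_0(t)W_0x=W_0x-L(t)x$. So \eqref{w} becomes $w(t)-\psi=L(t)f$ with $f:=\mb w-x$. Applying $\mb$ gives $f=k*f$. Hence $f=0$ and $w\equiv\psi$.\qed

\subsection*{Correcting the Boundary Condition}

By \eqref{WV}, $\|Q_\lambda\|_{\ml(E_0)}\le1/2$ for all large $\lambda>0$. For such $\lambda$ and a mild solution $v=W_0x+V\phi$ with $x\in E_0$ and $\phi\in\E_0$, set
$$
z:=(1-Q_\lambda)^{-1}(\mb v-x)\,.
$$
Direct integration gives $W_\lambda=W_0-\lambda VW_\lambda$. Therefore
$$
v+W_\lambda z=W_0(x+z)+V(\phi-\lambda W_\lambda z)\,,\qquad \mb(v+W_\lambda z)=\mb v+Q_\lambda z=x+z\,,
$$
and part (a) yields
\begin{equation}\label{corr}
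v+W_\lambda z\in\dom(\A)\,,\qquad \A(v+W_\lambda z)=-\phi+\lambda W_\lambda z\,.
\end{equation}

\subsection*{Proof of Theorem~\ref{T2}~(b)}

By \eqref{gen} and \eqref{WV},
$$
\|\psi\|_{\E_\alpha}\le c_\alpha(0)\big(\beta\|\psi\|_{\E_0}+\|\A\psi\|_{\E_0}\big)\,,\qquad\psi\in\dom(\A)\,.
$$
The compactly supported functions $v\in C^1(J,E_1)$ are dense in $\E_\alpha$, and \eqref{corr} applies to each of them. Since $\|W_\lambda z\|_{\E_\alpha}\le2c_\alpha(\lambda)\|\mb v-v(0)\|_{E_0}\to0$ as $\lambda\to\infty$, they lie in the $\E_\alpha$-closure of $\dom(\A)$.\qed

\subsection*{Proof of Theorem~\ref{T2}~(c)}

Elements of $Z$ are mild solutions, so part (a) gives $\D\subset\dom(\A)$ and the formula for $\A$ on $\D$. By \eqref{EO} and the assumption on $b$, we may fix $\lambda>0$ such that $Q_\lambda$ has norm at most $1/2$ on both $E_0$ and $E_1$.

Let $\psi\in\dom(\A)$. Choose $x_n\in E_1$ and $\phi_n\in C(J,E_1)$ with $x_n\to\mb\psi$ in $E_0$ and $\phi_n\to-\A\psi$ in $\E_0$. Then $v_n:=W_0x_n+V\phi_n$ lies in $Z$ by \eqref{strong} and tends to $\psi$ in $\E_0$ by \eqref{gen}. Hence $z_n:=(1-Q_\lambda)^{-1}(\mb v_n-x_n)$ lies in $E_1$ and tends to $0$ in $E_0$. By \eqref{strong} and \eqref{corr}, $v_n+W_\lambda z_n$ belongs to $\D$ and tends to $\psi$ in $D(\A)$.\qed

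\section{Spectral Properties: Proof of Theorem~\ref{T3}}\label{Sec4}

We impose the assumptions of Theorem~\ref{T3} and use three classical facts.
\begin{itemize}
\item[(F1)] (Krein--Rutman, de Pagter.) If $Q\in\mk(E_0)$ is strongly positive, then $r(Q)>0$. It is a simple eigenvalue of $Q$ with a quasi-interior eigenvector, and an eigenvalue of $Q'$ with an eigenfunctional that is strictly positive, that is, positive on every nonzero $z\ge0$. See \cite[Theorem~12.3]{DKM} and \cite{dP}.
\item[(F2)] The spectral radius is norm continuous on $\mk(E_0)$, see \cite{Newburgh}.
\item[(F3)] If $z$ is quasi-interior and $v\ge0$, then $v\wedge nz\to v$ as $n\to\infty$ \cite[Theorem~II.6.3]{Schaefer}. In particular, $v\wedge z=0$ implies $v=0$.
\end{itemize}

\subsection*{The Growth Rate}

For $\lambda\in I$, the operator $Q_\lambda$ is compact and strongly positive by \eqref{kcomp} and \eqref{A3}. Let $\zeta_\lambda$ and $\zeta_\lambda'$ be its eigenvector and eigenfunctional from (F1). For $\lambda<\mu$ in $I$,
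$$
\big(r(Q_\lambda)-r(Q_\mu)\big)\langle\zeta_\mu',\zeta_\lambda\rangle=\int_0^{a_m}\big(e^{-\lambda a}-e^{-\mu a}\big)\langle\zeta_\mu',k(a)\zeta_\lambda\rangle\,\rd a>0\,.
$$
Thus $\lambda\mapsto r(Q_\lambda)$ is strictly decreasing. It is continuous by (F2) and tends to $0$ as $\lambda\to\infty$ by \eqref{WV}. If $a_m<\infty$, choose $\delta>0$ such that $G\cap(\delta,a_m)$ has positive measure. Then (F1) applies to $Q:=\int_\delta^{a_m}k(a)\,\rd a$. For $\lambda\le0$ we have $Q_\lambda\ge e^{-\lambda\delta}Q\ge0$, so $r(Q_\lambda)\ge e^{-\lambda\delta}r(Q)\to\infty$ as $\lambda\to-\infty$. If $a_m=\infty$, then $r(Q_\lambda)\ge1$ for some $\lambda\in I$ by assumption. In both cases $\lambda_0$ exists and is unique, and we take $\zeta:=\zeta_{\lambda_0}$ and $\zeta':=\zeta_{\lambda_0}'$.

Replacing $A$ by $A-\lambda_0$ changes $\mS(t)$ to $e^{-\lambda_0t}\mS(t)$, $Q_\lambda$ to $Q_{\lambda+\lambda_0}$, and $\varpi$ to $\varpi-\lambda_0$. As $\lambda_0\in I$, all assumptions are preserved. \emph{We may therefore assume that $\lambda_0=0$.}

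\subsection*{Absence of Oscillations}

The next lemma takes the place of the cyclicity theorem.

\begin{lem}\label{sign}
Let $\re\lambda\ge0$ and let $x\ne0$ in the complexification of $E_0$ satisfy $x=Q_\lambda x$. Then $\lambda=0$ and $x\in\C\zeta$.
\end{lem}

\begin{proof}
For real $\lambda$ this follows from (F1), since $r(Q_\lambda)<1$ for $\lambda>0$. Suppose then that $\lambda=\eta+i\tau$ with $\eta\ge0$ and $\tau\ne0$. The $E_0$-valued function $y(t):=\re(e^{i\tau t}x)$ has period $p:=2\pi/|\tau|$ and satisfies
$$
y(t)=\int_0^{a_m}e^{-\eta a}k(a)\,y(t-a)\,\rd a\,,\qquad t\in\R\,.
$$
After multiplying $x$ by a number of modulus one, we may assume that
\begin{equation}\label{zero}
\langle\zeta',y(0)\rangle=0\,.
\end{equation}
Let $y^\pm:=(\pm y)\vee0$. Since $k(a)\ge0$ and $\pm e^{-\eta a}y\le y^\pm$, we have
$$
d^\pm(t):=\int_0^{a_m}k(a)\,y^\pm(t-a)\,\rd a-y^\pm(t)\ge0\,.
$$
On the other hand, periodicity and $Q_0'\zeta'=\zeta'$ give
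$$
\int_0^p\langle\zeta',d^\pm(t)\rangle\,\rd t=\Big\langle\zeta',(Q_0-1)\int_0^py^\pm(t)\,\rd t\Big\rangle=0\,.
$$
As $d^\pm$ is continuous and $\zeta'$ is strictly positive, $d^\pm$ vanishes identically. In particular,
\begin{equation}\label{parts}
y^\pm(0)=\int_0^{a_m}k(a)\,y^\pm(-a)\,\rd a\,.
\end{equation}

The function $y$ is real analytic and not identically zero, so it has at most countably many zeros. Replacing $x$ by $-x$ if necessary, we may thus assume that $y^+(-a)\ne0$ for $a$ in a subset of $G$ of positive measure. Then $y^+(0)$ is quasi-interior by \eqref{parts} and \eqref{A3}. Since $y^+(0)\wedge y^-(0)=0$, (F3) gives $y^-(0)=0$. Hence $y(0)$ is quasi-interior, contradicting \eqref{zero}.
\end{proof}

\subsection*{Proof of Theorem~\ref{T3}}

{\bf (i)} \emph{The projection.} Put
$$
\psi_0:=W_0\zeta\,,\qquad \ell(\phi):=\langle\zeta',\mb V\phi\rangle\,,\quad\phi\in\E_0\,.
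$$
Since $\mb\psi_0=\zeta$, Theorem~\ref{T2}~(a) gives $\A\psi_0=0$, so $\mS(t)\psi_0=\psi_0$. For $\psi\in\dom(\A)$, applying $\mb$ to \eqref{gen} gives $\mb V\A\psi=(Q_0-1)\mb\psi$, whence $\ell(\A\psi)=0$. As $\mS(t)\phi-\phi=\A\int_0^t\mS(s)\phi\,\rd s$, it follows that $\ell\circ\mS(t)=\ell$. Moreover, $(V\psi_0)(a)=a\,\psi_0(a)$, so
$$
\ell(\psi_0)=\int_0^{a_m}a\,\langle\zeta',k(a)\zeta\rangle\,\rd a>0\,.
$$
The operator in \eqref{PP} is therefore $P\phi=\ell(\phi)\psi_0/\ell(\psi_0)$, and
\begin{equation}\label{comm}
P^2=P=P\,\mS(t)=\mS(t)P\,,\qquad t\ge0\,.
\end{equation}

{\bf (ii)} \emph{The spectral gap.} By Proposition~\ref{T1} there is $t_0>0$ with $\|R(t_0)\|<1$. We claim that $U:=\mS(t_0)-P$ satisfies $r(U)<1$.

Suppose that $\mu\in\sigma(U)$ with $|\mu|\ge1$. The operator
$$
\mu-U=\big(\mu-R(t_0)\big)-\big(K(t_0)-P\big)
$$
is a compact perturbation of an invertible one. By the Fredholm alternative, $X:=\ker(\mu-U)$ is nonzero and finite-dimensional. By \eqref{comm}, $PU=0$ and $U$ commutes with each $\mS(t)$. Hence $X\subset\ker P$, and the semigroup leaves $X$ invariant. Its restriction to $X$ is a matrix exponential, so there are $\psi\in X\setminus\{0\}$ and $\lambda\in\C$ with
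$$
\mS(t)\psi=e^{\lambda t}\psi\,,\qquad t\ge0\,.
$$
Since $P\psi=0$, we have $e^{\lambda t_0}=\mu$ and thus $\re\lambda\ge0$.

Put $x:=\mb\psi$. Then $B_\psi(t)=e^{\lambda t}x$ by \eqref{birth}, and for ages $a<t$ formula \eqref{S} reads $e^{\lambda t}\psi(a)=e^{\lambda(t-a)}\Pi(a,0)x$. Hence $\psi=W_\lambda x$, so $x\ne0$ and $x=Q_\lambda x$. By Lemma~\ref{sign}, $\psi$ is a multiple of $\psi_0$. But then $\psi=P\psi=0$, a contradiction. This proves the claim.

\smallskip
{\bf (iii)} \emph{Conclusion.} By the spectral radius formula there are $\ve>0$ and $N_0\ge1$ with $\|U^n\|\le N_0e^{-\ve nt_0}$ for all integers $n\ge0$. For $t=s+nt_0$ with $0\le s<t_0$, \eqref{comm} gives
$$
\mS(t)-P=\big(\mS(s)-P\big)U^n\,,
$$
and \eqref{AEG} follows. Finally, the decomposition $\E_0=\mathrm{span}\{\psi_0\}\oplus\ker P$ reduces the semigroup. The generator vanishes on the first summand, and by \eqref{AEG} its part in the second has spectrum in $\{\re\lambda\le-\ve\}$. Thus $\lambda_0=0$ is a dominant and algebraically simple eigenvalue of $\A$ with spectral projection $P$.\qed

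\end{document}
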